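\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\B}{\{0,1\}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\SC}{\KW_f\circledast\KW_g}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Toward Better Formula Lower Bounds:\\ A Product Theorem for the Size of Strong Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The KRW conjecture predicts that composing two Boolean functions adds their depths and multiplies their formula sizes. Meir (FOCS 2023) proved a version of the depth statement for a relaxation called strong composition. His theorem concerns one hard inner function, and it gains over that function only if the outer function on $m$ bits needs formulas of size about $2^{0.96m}$ or more.

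We prove a composition theorem for size. It holds for every inner function, and it reaches outer functions of far smaller complexity. If $f$ has $m$ variables and formula size $\LL(f)\ge 2^{m^c}$, and $g$ has $n$ variables, then every protocol for their strong composition has at least $\LL(f)^{2c/(1+c)-o(1)}\cdot\LL(g)/n^{O(1)}$ leaves. The theorem remains non-trivial for outer functions of quasi-polynomial complexity, and the matching additive statement holds for depth. For protocols whose first $\D(f)$ bits are sent in $R$ rounds, we show that depth is additive up to $O(\sqrt{R\,\D(f)\log m}+R\log(mn))$. The proofs view the top of the protocol as an electrical network.
\end{abstract}

\section{Introduction}

No explicit function is known to require De Morgan formulas of super-cubic size, and the record is still essentially that of H{\aa}stad~\cite{H98,T14}. Karchmer, Raz, and Wigderson~\cite{KRW95} suggested building harder functions by composition. For $f:\B^m\to\B$ and $g:\B^n\to\B$, the function $f\diamond g$ takes an $m\times n$ matrix $X$, forms the column $g(X)$ of the values of $g$ on its rows, and outputs $f(g(X))$. Write $\LL$ for formula size and $\D$ for formula depth. The KRW conjecture, in its two usual forms, says that
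\[
\LL(f\diamond g)\approx\LL(f)\cdot\LL(g)\qquad\text{and}\qquad \D(f\diamond g)\approx\D(f)+\D(g).
\]
Either form would give $\mathbf P\not\subseteq\mathbf{NC}^1$.

\paragraph{The communication complexity approach.}
In the relation $\KW_f$, Alice holds $a\in f^{-1}(1)$, Bob holds $b\in f^{-1}(0)$, and they look for a coordinate where $a$ and $b$ differ. For a relation $S$, let $\CC(S)$ and $\LL(S)$ be the least depth and the least number of leaves of a deterministic protocol for $S$. Then $\CC(\KW_f)=\D(f)$ and $\LL(\KW_f)=\LL(f)$~\cite{KW90}.

The natural protocol for $\KW_{f\diamond g}$ first finds a row on which the values of $g$ differ, and then works inside that row. Strong composition makes an answer of this kind mandatory.

\begin{definition}[\cite{M25}]
In the \emph{strong composition} $\SC$, Alice holds $X\in(f\diamond g)^{-1}(1)$ and Bob holds $Y\in(f\diamond g)^{-1}(0)$. They must output $(i,j)$ with $X_{i,j}\ne Y_{i,j}$ and $g(X_i)\ne g(Y_i)$.
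\end{definition}

Meir~\cite{M25} proved that for every non-constant $f$ and every $n$ there is some $g$ with
\begin{equation}\label{eq:meir}
\CC(\SC)\ge\log\LL(f)-0.96\,m+n-O(\log(mn)).
\end{equation}
He also identified a barrier to lowering the coefficient $0.96$ to $0.36$ with his method.

\subsection{Our results}

The bound~\eqref{eq:meir} says nothing about the number of leaves. Moreover, its loss is governed by the number of variables of $f$, so it is void when $\log\LL(f)$ is much smaller than $m$. Our main theorem addresses both points, and it holds for every $g$. Throughout the paper, $m\ge4$ and $n\ge2$.

\begin{theorem}[main theorem]\label{thm:main}
Let $f:\B^m\to\B$ and $g:\B^n\to\B$ be non-constant, let $2\le\lambda\le m/2$, and put $\theta=\frac{2\log\lambda}{\log(\lambda m)}$. Then
\begin{align*}
\log\LL(\SC)&\ge\theta\cdot\log\LL(f)+\log\LL(g)-O(\lambda\log^2m+\log n),\\
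\CC(\SC)&\ge\theta\cdot\D(f)+\D(g)-O(\lambda\log^2m+\log n).
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:main}
The following hold for all non-constant $f$ and $g$.
\begin{enumerate}
\item $\LL(\SC)\ge\LL(f)\cdot\LL(g)\cdot2^{-O(m\log\log m/\log m)}\cdot n^{-O(1)}$.
\item If $\log\LL(f)\ge m^c$ for a constant $0<c<1$, then
\[
\LL(\SC)\ge\LL(f)^{\frac{2c}{1+c}-o(1)}\cdot\LL(g)\cdot n^{-O(1)}.
\]
If $\log\LL(f)\ge m^{1-o(1)}$, the exponent of $\LL(f)$ is $1-o(1)$.
\item $\LL(\SC)\ge\LL(f)^{1/\log m}\cdot\LL(g)\cdot2^{-O(\log^2m)}\cdot n^{-O(1)}$.
\end{enumerate}
The same holds with $2^{\CC}$ and $2^{\D}$ in place of $\LL$.
\end{corollary}

The loss is much smaller for protocols that do not alternate too often near their start.

\begin{theorem}[few rounds]\label{thm:rounds}
Let $f$ and $g$ be non-constant, and let $\Pi$ solve $\SC$. Suppose that on every root-to-leaf path, the speaker changes fewer than $R$ times during the first $\D(f)$ bits. Then the depth of $\Pi$ is at least
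\[
\D(f)+\D(g)-O\Bigl(\sqrt{R\cdot\D(f)\cdot\log m}+R\log(mn)\Bigr).
\]
\end{theorem}

We add some comments on these statements.
\begin{itemize}
\item Almost every $g$ has $\log\LL(g)\ge n-O(\log n)$. For all such $g$, the first item of Corollary~\ref{cor:main} replaces the term $0.96m$ in~\eqref{eq:meir} by $O(m\log\log m/\log m)$, and it does so for the number of leaves.
\item For every $f$, Theorem~\ref{thm:rounds} gives $(1-\varepsilon)\D(f)+\D(g)-O(\frac R\varepsilon\log(mn))$ for all $0<\varepsilon\le 1$. The protocol is unrestricted after its first $\D(f)$ bits.
\item We do not reach the statement one would most like, namely a total loss of $O(\log(mn))$ for all protocols. That remains open, even for a random $g$. Section~\ref{sec:barrier} shows where our method stops. As in~\cite{M25}, no lower bound for the function $f\diamond g$ itself follows.
\end{itemize}

\paragraph{Previous work.}
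Composition theorems are known when the inner relation is the universal relation~\cite{EIRS01,GMWW17,KM18}, when the inner function is parity~\cite{H98,DM18}, and for lifted inner functions in the monotone setting~\cite{RMNPR24}. The case where the outer relation is universal was treated in~\cite{MS21,W23,CKMS26}.

For strong composition, the closest result is~\eqref{eq:meir}. Chukhin, Kulikov, and Mihajlin~\cite{CKM25} proved a nearly tight size bound when $f$ is parity and $g$ is a random function on $\log m$ bits. Their result is incomparable to ours, which gives no gain when $\LL(f)$ is polynomial. Some loss is unavoidable: there is an $n$-bit function of formula size $n^{2+o(1)}$ whose strong composition with itself has protocols with $n^{3+o(1)}$ leaves~\cite{X26}.

\subsection{Our techniques}

We read a protocol as a formula and cut it into a \emph{top}, with $N$ leaves, and $N$ \emph{pieces} below it. Our structure theorem says that either $g$ is a shallow combination of restricted pieces, or $f$ has a formula that is not much larger than the top.

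Suppose that the first alternative fails. Then there are distributions $\mu_0$ on $g^{-1}(0)$ and $\mu_1$ on $g^{-1}(1)$ that shallow combinations of pieces cannot tell apart. Strong composition lets us give each row $i$ two copies, one for each value of $a_i$. We fill the copy for the value $\sigma$ with a sample of $\mu_{1-\sigma}$. On this random input Bob always wins, in the sense that the formula is false, even if all the copies that match his string $b$ are forced to be true. Alice would win if the copies that match her string $a$ came from the other distribution. We show that she can almost win anyway: she can steer to pieces that become true, with noticeable probability, once a sparse random set of her copies is forced. This condition on $a$ can be tested by a small DNF, which yields a formula for $f$.

The natural way to move Alice between the two distributions is one row at a time. This fails for the Boolean value of the top, which does distinguish them. We therefore replace OR and AND gates by parallel and series connections, and track the effective conductance instead. This distorts the value by a factor of at most $\sqrt N$ in each direction. In return, the conductance as a function of one row is close to a shallow combination of pieces, however deep the top is.

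\paragraph{Comparison with previous works.}
We do not use the multiplexors, half-duplex protocols, or graph colorings of~\cite{M25}. The distributions $\mu_0,\mu_1$ come from Nisan's proof of the hard-core lemma~\cite{I95}. Chukhin, Kulikov, Mihajlin, and Smal~\cite{CKMS26} combined that argument with a hybrid over rows in order to handle arbitrary inner functions in related problems. Weighted series-parallel networks for formulas are known from quantum formula evaluation~\cite{JK17}, and expansions of effective conductance through a projection are classical~\cite{Mil02}. Lemma~\ref{lem:weight} is a relative of the localization theorem of Schild, Rao, and Srivastava~\cite{SRS18}. Our contribution is to use these tools to turn the top of a protocol into a formula for $f$.

\subsection{The organization of the paper}

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:main} states the structure theorem and derives our results from it. Section~\ref{sec:networks} studies networks, and Section~\ref{sec:structure} proves the structure theorem. Section~\ref{sec:barrier} presents a limitation of the method.

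\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the binary logarithm, and all implicit constants are absolute. A formula has binary AND and OR gates, and its leaves are literals or constants. Its size is its number of leaves. Every $f:\B^m\to\B$ satisfies $\log\LL(f)\le\D(f)\le2m$. We use Valiant's theorem~\cite{V84} that each threshold function $[y_1+\dots+y_J\ge s]$ has a formula of depth $O(\log J)$.

\begin{fact}\label{fact:trivial}
Every protocol for $\SC$ has depth at least $\max\{\D(f),\D(g)\}$ and at least $\max\{\LL(f),\LL(g)\}$ leaves.
\end{fact}

\begin{proof}
If each bit is encoded by a fixed row having that value under $g$, the protocol solves $\KW_f$. Next, take $a\in f^{-1}(1)$ and $b\in f^{-1}(0)$ that differ in a single coordinate, and fix all the other rows accordingly. The protocol then solves $\KW_g$ on the remaining row, possibly with the players exchanged.
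\end{proof}

\subsection{Levels}

Fix a family $\cH$ of Boolean functions on $\B^n$.

\begin{definition}
The \emph{level} (over $\cH$) of a Boolean function is the least depth of a formula computing it whose leaves are constants, members of $\cH$, or their negations. It is infinite if there is no such formula. A function $\phi:\B^n\to\mathbb R$ has level at most $\ell$ if the indicator $[\phi\ge s]$ has level at most $\ell$ for every real $s$.
\end{definition}

Applying a non-decreasing or non-increasing map to the values of $\phi$ does not increase its level. In particular, we may clip $\phi$ to an interval. The \emph{weight} of a polynomial is the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:sampling}
Let $t,W\ge1$ and $0<\delta\le\frac12$. Let $\phi$ be a polynomial of degree at most $t$ and weight at most $W$ in functions from $\B^n$ to $[0,1]$ of level at most $\ell$. Then some function of level at most $\ell+O(\log(ntW/\delta))$ is within $\delta$ of $\phi$ everywhere.
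\end{lemma}

\begin{proof}
A function $\psi$ with values in $[0,1]$ is the expectation of $[\psi\ge s]$ for a uniform $s\in(0,1]$. So each monomial is the expectation of a random AND of at most $t$ Boolean functions of level at most $\ell$. Negating the ANDs that have negative coefficients, we get $\phi=c+W'\cdot\Ex[\chi]$. Here $c$ is a constant, $0\le W'\le W$, and $\chi$ is a random Boolean function of level at most $\ell+\lceil\log t\rceil$.

By Hoeffding's inequality and a union bound over $\B^n$, there are $J=O(nW^2/\delta^2)$ samples of $\chi$ whose average is within $\delta/W$ of $\Ex[\chi]$ everywhere. Substitute this average for $\Ex[\chi]$. The resulting function is at least $s$ exactly when a threshold of the $J$ samples is met, so Valiant's theorem applies.
\end{proof}

\begin{lemma}[hard-core distributions, after~\cite{I95}]\label{lem:core}
There is a constant $c_0$ with the following property. Let $\ell\ge0$ and $0<\delta\le\frac12$, and suppose that the level of $g$ exceeds $\ell+c_0\log(n/\delta)$. Then there are distributions $\mu_0$ on $g^{-1}(0)$ and $\mu_1$ on $g^{-1}(1)$ such that $|\Ex_{\mu_1}\phi-\Ex_{\mu_0}\phi|\le\delta$ for every $\phi:\B^n\to[0,1]$ of level at most $\ell$.
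\end{lemma}

\begin{proof}
Such a $\phi$ is an average of Boolean functions of level at most $\ell$, so it suffices to treat those. Suppose that no suitable $\mu_0,\mu_1$ exist. Then for every distribution on pairs $(x,y)\in g^{-1}(1)\times g^{-1}(0)$, some Boolean $\chi$ of level at most $\ell$ has $\Ex[\chi(x)-\chi(y)]>\delta$. By the minimax theorem, a convex combination $\psi$ of such functions satisfies $\psi(x)-\psi(y)\ge\delta$ for all these pairs. Approximate $\psi$ within $\delta/3$ using Lemma~\ref{lem:sampling}. A threshold of the approximation equals $g$, which is a contradiction when $c_0$ is large enough.
\end{proof}

\section{Main theorem}\label{sec:main}

Fix non-constant $f$ and $g$ and a protocol $\Pi$ for $\SC$.

\subsection{From the protocol to a formula}

Let $E=[m]\times\B$. For $a\in\B^m$, let $E(a)=\{(i,a_i):i\in[m]\}$. We define a formula $\Phi$ whose input $Z$ consists of one \emph{block} $Z_e\in\B^n$ for each $e\in E$. Its tree is that of $\Pi$, with OR gates at Alice's vertices and AND gates at Bob's.

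Consider a leaf with output $(i,j)$. If none of Alice's inputs is consistent with it, label it $0$. Otherwise, if none of Bob's inputs is, label it $1$. In the remaining case its rectangle is non-empty. By the correctness of $\Pi$, there are then bits $\sigma,\tau$ such that every pair $(X,Y)$ in the rectangle satisfies
\[
g(X_i)=\sigma,\quad X_{i,j}=\tau,\quad g(Y_i)=1-\sigma,\quad Y_{i,j}=1-\tau.
\]
Label the leaf with the literal saying that the $j$-th bit of $Z_{(i,\sigma)}$ is $\tau$.

For a formula $v$ over $Z$ and a set $I\subseteq E$, let $v^I$ be the result of replacing by $1$ every literal that reads a block in $I$. If $I\subseteq I'$, then $v^I\le v^{I'}$.

\begin{lemma}\label{lem:players}
Let $f(a)=1$ and $f(b)=0$.
\begin{enumerate}
\item If $g(Z_{(i,a_i)})=a_i$ for all $i$, then $\Phi(Z)=1$.
\item If $g(Z_{(i,1-b_i)})=b_i$ for all $i$, then $\Phi^{E(b)}(Z)=0$.
\end{enumerate}
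\end{lemma}

\begin{proof}
For the first item, let $X$ have rows $X_i=Z_{(i,a_i)}$. This is an input of Alice. A leaf consistent with $X$ is either the constant $1$ or a literal with $\sigma=a_i$ and $\tau=X_{i,j}$, so it is true. An OR gate consistent with $X$ has a consistent child, and an AND gate consistent with $X$ has two. By induction, every vertex consistent with $X$ is true, including the root.

For the second item, let $Y_i=Z_{(i,1-b_i)}$. This is an input of Bob. A leaf consistent with $Y$ is either the constant $0$ or a literal with $\sigma=1-b_i$ and $\tau\ne Y_{i,j}$. Such a literal is false, and its block is outside $E(b)$. The dual induction completes the proof.
\end{proof}

\begin{definition}
A \emph{decomposition} of $\Phi$ consists of a formula $\Psi$, called the \emph{top}, whose leaves are $N$ distinct unnegated variables, and formulas $v_1,\dots,v_N$ over $Z$, called \emph{pieces}, such that $\Phi^I=\Psi(v_1^I,\dots,v_N^I)$ for all $I\subseteq E$.
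\end{definition}

The second item of the next lemma is a standard way of cutting a formula (compare~\cite{IMZ12,T14}).

\begin{lemma}\label{lem:cut}
Let $\Phi$ have depth $H$ and size $S$, and let $d\ge0$ be an integer.
\begin{enumerate}
\item If $d\le H$, some decomposition has a top of depth at most $d$ and pieces of depth at most $H-d$.
\item If $2^d\le S$, some decomposition has $N\le2^d$ and pieces of size at most $16S/2^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, cut the tree at depth $d$. For the second, let $s=8S/2^d$. If $S\le s$, take $\Phi$ as the only piece. Otherwise, call a vertex \emph{heavy} if it has more than $s$ leaves below it. At most $S/s$ heavy vertices have no heavy child. Each of them has at most $2s$ leaves below it, and we make it a piece. At most $S/s$ vertices have two heavy children, and they become gates of the top.

The other heavy vertices form at most $2S/s$ maximal paths, and from each of these vertices hangs a subformula of size at most $s$. Walk down each path, and close a segment as soon as its hanging subformulas have more than $s$ leaves in total. This gives at most $3S/s$ segments, each with at most $2s$ hanging leaves. A segment computes a monotone function $A(y)$ of the value $y$ of the heavy vertex below it, so $A(y)=A(0)\vee(A(1)\wedge y)$. We make $A(0)$ and $A(1)$ pieces, after simplifying away the constant. These identities hold for all values of the leaves of $\Phi$, and hence for every $I$. In total, $N\le7S/s\le2^d$.
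\end{proof}

\subsection{The structure theorem}

Given a decomposition, let $\cH$ consist of all functions of $x\in\B^n$ that arise from some $v_k^I$ by putting $x$ in one block and fixed strings in the others. We say that a tree with two types of gates has at most $R$ \emph{layers} if the type changes fewer than $R$ times along each root-to-leaf path.

\begin{theorem}[structure theorem]\label{thm:structure}
Consider a decomposition of $\Phi$ with $N\le4^m$. Let $\frac1m\le\rho\le\frac12$ and $0<\gamma\le m$, and suppose that $\kappa=\rho^{-\gamma}$ is at least $2$. Then one of the following holds.
\begin{enumerate}
\item[(a)] The level of $g$ over $\cH$ is at most $K=O(\sqrt\kappa\log^2(\kappa m)+\log n)$.
\item[(b)] The function $f$ is an OR of $24m$ functions of the form $\Psi(\phi_1,\dots,\phi_N)$, where each $\phi_k$ is a formula of depth at most $\frac1\gamma\log(3N)+3\rho m+O(\log m)$.
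\end{enumerate}
If $\Psi$ has at most $R$ layers, the same holds with $K=O(R\log(\kappa mnR))$.
\end{theorem}

\subsection{Proof of the main theorem from the structure theorem}

Let $\rho$ and $\gamma$ be as in Theorem~\ref{thm:structure}, and put $\theta=\gamma/(1+\gamma)$. We treat depth and size together. For depth, let $\Delta_f=\D(f)$, $\Delta_g=\D(g)$, and $\Delta_\Pi=H$. For size, let $\Delta_f=\log\LL(f)$, $\Delta_g=\log\LL(g)$, and $\Delta_\Pi=\log S$.

Consider the decomposition given by the corresponding item of Lemma~\ref{lem:cut}. In both cases $N\le2^d$. Alternative (b) then implies
\[
\Delta_f\le d/\theta+\eta,\qquad\text{where }\eta=2/\gamma+3\rho m+O(\log m).
\]
Members of $\cH$ and their negations have formulas that are no deeper and no larger than the pieces. So alternative (a) implies
\begin{equation}\label{eq:a}
\Delta_g\le K+\Delta_\Pi-d+4.
\end{equation}

Let $d$ be the largest integer smaller than $\theta(\Delta_f-\eta)$. If $d<0$, then~\eqref{eq:a} holds by Fact~\ref{fact:trivial}. Otherwise $0\le d\le\Delta_f\le\min\{2m,\Delta_\Pi\}$, so Lemma~\ref{lem:cut} and Theorem~\ref{thm:structure} apply. The choice of $d$ rules out (b), and~\eqref{eq:a} holds again. Since $d\ge\theta\Delta_f-\eta-1$, we obtain
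\begin{equation}\label{eq:master}
\Delta_\Pi\ge\theta\Delta_f+\Delta_g-K-\eta-5.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\rho=\lambda/m$ and $\gamma=2\log\lambda/\log(m/\lambda)$. Then $\kappa=\lambda^2$, $\theta=2\log\lambda/\log(\lambda m)$, and $1/\log m\le\gamma\le2\log m\le m$. Hence $K+\eta=O(\lambda\log^2m+\log n)$, and~\eqref{eq:master} is the claimed bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The third item is the case $\lambda=2$. For the other two we may assume that $\Delta_f\ge2\log^3m$, since otherwise the first item follows from Fact~\ref{fact:trivial}, and the second concerns large $m$. Take $\lambda=\Delta_f/\log^3m$. The error term in Theorem~\ref{thm:main} becomes $O(\Delta_f/\log m+\log n)$, which gives the second item. For the first item, note that
\[
(1-\theta)\Delta_f\le\Delta_f\cdot\frac{\log(m/\Delta_f)+3\log\log m}{\log m}=O\Bigl(\frac{m\log\log m}{\log m}\Bigr).\qedhere
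\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
We may assume that $R\le2m$. Since $d\le\D(f)$, the top has at most $R$ layers. Take $\rho=1/m$ and $1\le\gamma\le m$, so that $\kappa=m^\gamma$. By~\eqref{eq:master}, the depth of $\Pi$ is at least
\[
\D(f)+\D(g)-\D(f)/\gamma-O(R\gamma\log m+R\log n).
\]
Now choose $\gamma=\max\{1,\sqrt{\D(f)/(R\log m)}\}$.
\end{proof}

\section{Series-parallel networks}\label{sec:networks}

\begin{definition}
A \emph{network} is a binary tree that computes a function of positive reals placed at its leaves. Each gate has positive weights $w_0,w_1$. On inputs $c_0,c_1$, a \emph{parallel} gate outputs $w_0c_0+w_1c_1$, and a \emph{series} gate outputs $(w_0/c_0+w_1/c_1)^{-1}$. A \emph{mean tree} is a network in which $w_0+w_1=1$ at every gate.
\end{definition}

A network is monotone and homogeneous of degree one. So if each input changes by a factor of at most $e^{\delta}$, then so does the output. The output of a mean tree lies between its smallest and largest inputs.

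\begin{fact}\label{fact:normalize}
Let $C$ be a network and let $\bar c$ be a positive vector. Then $h\mapsto C(\bar c_1h_1,\dots,\bar c_Nh_N)/C(\bar c)$ is computed by a mean tree with the same shape and gate types.
\end{fact}

\begin{proof}
Divide the value of each vertex $u$ by its value $\bar C_u$ on $\bar c$. The weight of a child $u_b$ becomes $w_b\bar C_{u_b}/\bar C_u$ at a parallel gate and $w_b\bar C_u/\bar C_{u_b}$ at a series gate. In both cases the two weights sum to $1$.
\end{proof}

The goal of this section is the following lemma. The point of its first item is that the size of the tree enters only through $\log\log N$.

\begin{lemma}\label{lem:mean}
Let $G$ be a mean tree with $N$ leaves, let $\kappa\ge2$ and $0<\delta\le\frac12$, and let $h_1,\dots,h_N:\B^n\to[1/\kappa,1]$ have level at most $\ell$. Then $G(h_1(x),\dots,h_N(x))$ is everywhere within a factor $e^\delta$ of a function of level at most $\ell+\ell'$, where:
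\begin{enumerate}
\item $\ell'=O(t\log(t+\log N)+\log n)$, for $t=\lceil\sqrt\kappa\log(4\kappa^2/\delta)\rceil$;
\item $\ell'=O(R\log(n\kappa R/\delta))$, if $G$ has at most $R$ layers.
\end{enumerate}
\end{lemma}

\subsection{A formula for the value of a mean tree}

Walk down from the root, using the weights as transition probabilities. Let $\pi(u)$ be the probability of visiting the vertex $u$. We identify the leaves with $[N]$, and give functions on them the inner product $\langle\phi,\psi\rangle=\sum_k\pi(k)\phi(k)\psi(k)$.

For a gate $u$, consider the functions that vanish outside the subtree of $u$, are constant below each child of $u$, and have mean zero. They form a line. The lines of different gates are orthogonal to each other and to the constant function $\one$. Let $\mathcal W$ be the sum of the lines of the series gates, and let $P$ be the orthogonal projection onto $\mathcal W$. For $h\in[1/\kappa,1]^N$, put $\xi_k=1-h_k$, and let $\xi$ also denote the operator that multiplies the $k$-th coordinate by $\xi_k$.

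\begin{lemma}\label{lem:resolvent}
The operator $A=P\xi P$ is self-adjoint with spectrum in $[0,1-1/\kappa]$, and
\[
G(h)=1-\langle\one,\xi\one\rangle-\langle P\xi\one,(\mathrm{Id}-A)^{-1}P\xi\one\rangle.
\]
\end{lemma}

\begin{proof}
The claim about $A$ follows from $0\le\xi_k\le1-1/\kappa$. We next verify Dirichlet's principle. Let $G_u$ be the value at $u$, and let $\mathcal W_u$ be the sum of the lines of the series gates in the subtree of $u$. We claim that for every real $\alpha$,
\[
\min_{w\in\mathcal W_u}\Ex_{k\sim\pi}\bigl[h_k(\alpha+w(k))^2\mid k\text{ is in the subtree of }u\bigr]=\alpha^2G_u.
\]
This is clear at a leaf. At a parallel gate, the two subtrees are optimized separately, which gives $\alpha^2(w_0G_{u_0}+w_1G_{u_1})$. At a series gate, we may also pass to the children any $\alpha_0,\alpha_1$ with $w_0\alpha_0+w_1\alpha_1=\alpha$. By Cauchy--Schwarz, the minimum of $w_0\alpha_0^2G_{u_0}+w_1\alpha_1^2G_{u_1}$ under this constraint is $\alpha^2(w_0/G_{u_0}+w_1/G_{u_1})^{-1}$. The claim follows by induction.

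Let $w\in\mathcal W$ be the minimizer at the root for $\alpha=1$, and let $\varphi=\one+w$. Optimality means that $P(h\varphi)=0$. Since $P\varphi=w$, this reads $w=P\xi\one+Aw$, so $w=(\mathrm{Id}-A)^{-1}P\xi\one$. Finally,
\[
G(h)=\langle\varphi,h\varphi\rangle=\langle\one,h\varphi\rangle=1-\langle\one,\xi\one\rangle-\langle P\xi\one,w\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weight}
For $j\ge1$, the expression $\langle\one,\xi(P\xi)^j\one\rangle$ is a polynomial in $\xi_1,\dots,\xi_N$ of degree at most $j+1$ and weight at most $(1+\ln N+j)^j$.
\end{lemma}

\begin{proof}
Write $(P\phi)(k)=\sum_{k'}P(k,k')\pi(k')\phi(k')$. A series gate $u$ contributes to $P(k,k')$ only if both leaves are below $u$. It contributes $1/\pi(u_b)-1/\pi(u)\ge0$ if both are in the subtree of the same child $u_b$, and $-1/\pi(u)$ otherwise. Let $z$ be the lowest common ancestor of $k$ and $k'$, where $z=k$ if $k=k'$. The non-negative contributions are part of a telescoping sum that is at most $1/\pi(z)$, and only $z$ can contribute negatively. Hence $|P(k,k')|\le M(k,k')$, where $M(k,k')=1/\pi(z)$.

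Let $r(k)=\sum_{k'}M(k,k')\pi(k')$. Summing over the edges $(u,u')$ of the path from the root to $k$ gives
\[
r(k)=1+\sum_{(u,u')}\Bigl(1-\frac{\pi(u')}{\pi(u)}\Bigr)\le1+\ln\frac1{\pi(k)}.
\]
The matrix $\Gamma(k,k')=M(k,k')\pi(k')/r(k)$ is stochastic. Since $M$ is symmetric, $\Gamma$ preserves the measure $\pi(k)r(k)$. The weight of our polynomial is at most
\[
\sum_{k_0,\dots,k_j}\pi(k_0)\prod_{s=1}^jM(k_{s-1},k_s)\pi(k_s)
=\sum_{k_0,\dots,k_j}\pi(k_0)r(k_0)\prod_{s=1}^j\Gamma(k_{s-1},k_s)\prod_{s=1}^{j-1}r(k_s).
\]
This is at most $\sum_k\pi(k)r(k)^j$. For $j=1$ the two are equal. For $j\ge2$, bound the last product by $\frac1{j-1}\sum_{s=1}^{j-1}r(k_s)^{j-1}$ and use the invariance of the measure.

For $y\ge0$, the leaves with $\pi(k)<e^{-y}/N$ have total probability at most $e^{-y}$. So for $k\sim\pi$, the variable $r(k)$ is stochastically dominated by $1+\ln N+Y$, where $Y$ is exponential with mean $1$. Since $\Ex[Y^j]=j!\le j^j$, Minkowski's inequality gives the result.
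\end{proof}

\subsection{Proof of Lemma~\ref{lem:mean}}

Two numbers in $[1/\kappa,1]$ that differ by at most $\delta/\kappa$ are within a factor $e^\delta$ of each other. We use this in both items, after clipping to that interval.

\paragraph{The first item.}
Let $\beta=1-1/\kappa\ge\frac12$, let $T_t$ be the Chebyshev polynomial of degree $t$, and put $Q(y)=T_t(y/\beta)/T_t(1/\beta)$. For $z\ge1$ we have $T_t(z)\ge\frac12(z+\sqrt{z^2-1})^t$, so
\[
T_t(1/\beta)\ge\tfrac12(1+1/\sqrt\kappa)^t\ge\tfrac12\cdot2^{t/\sqrt\kappa}\ge2\kappa^2/\delta.
\]
Since $Q(1)=1$, the quotient $p(y)=(1-Q(y))/(1-y)$ is a polynomial of degree $t-1$. On $[0,\beta]$ it satisfies
\[
\Bigl|p(y)-\frac1{1-y}\Bigr|\le\kappa\,|Q(y)|\le\frac\delta{2\kappa}.
\]
The weight of $T_t$ is at most $3^t$, so that of $Q$ is at most $6^t$. The coefficients of $p$ are partial sums of those of $1-Q$, so $p$ has weight at most $t(1+6^t)$.

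Replace $(\mathrm{Id}-A)^{-1}$ by $p(A)$ in Lemma~\ref{lem:resolvent}. As $\|P\xi\one\|\le1$, this changes the value by at most $\delta/(2\kappa)$. We have $\langle P\xi\one,A^jP\xi\one\rangle=\langle\one,\xi(P\xi)^{j+1}\one\rangle$. By Lemma~\ref{lem:weight}, the result is a polynomial in the $\xi_k$ of degree at most $t+1$ and weight at most
\[
2+t(1+6^t)(1+\ln N+t)^t.
\]
Each $\xi_k(x)=1-h_k(x)$ takes values in $[0,1]$ and has level at most $\ell$. Apply Lemma~\ref{lem:sampling} with accuracy $\delta/(2\kappa)$, and clip.

\paragraph{The second item.}
Merge adjacent gates of the same type. This gives a tree of depth at most $R$ whose gates take weighted arithmetic or harmonic means of any number of inputs. We approximate the gates from the bottom up, keeping all values in $[1/\kappa,1]$.

An arithmetic mean has degree $1$ and weight $1$. By Lemma~\ref{lem:sampling} and clipping, it can be approximated within a factor $e^{\delta/R}$ at a cost of $O(\log(n\kappa R/\delta))$ in the level. The decreasing involution $y\mapsto1/(\kappa y)$ of $[1/\kappa,1]$ turns a harmonic mean into an arithmetic one, so the same holds for harmonic means. By monotonicity and homogeneity, the errors multiply to at most $e^\delta$ at the root.\qed

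\section{Proof of the structure theorem}\label{sec:structure}

Fix a decomposition and parameters as in Theorem~\ref{thm:structure}. Set
\[
\delta=\frac1{16m},\qquad\varepsilon=\frac12(3N)^{-1/\gamma}.
\]
A \emph{$\rho$-random} subset contains each element independently with probability $\rho$.

\subsection{The network of the top}

Turn $\Psi$ into a network $C$ by making its OR gates parallel and its AND gates series. If a gate has $N_u$ leaves below it and a child has $N_b$, give that child the weight $\sqrt{N_b/N_u}$.

For a positive vector $c$, let $V(c)$ be the value of $\Psi$ when OR is read as maximum and AND as minimum. Thus $V(c)\ge s$ if and only if $\Psi$ accepts the string $([c_k\ge s])_{k\in[N]}$.

\begin{lemma}\label{lem:gap}
$V(c)/\sqrt N\le C(c)\le\sqrt N\cdot V(c)$.
\end{lemma}

\begin{proof}
We use induction on the tree. At an OR gate, the child $b$ that attains the maximum gives $C\ge\sqrt{N_b/N}\cdot V/\sqrt{N_b}=V/\sqrt N$. Also $C\le\sum_b\sqrt{N_b/N}\cdot\sqrt{N_b}\,V=\sqrt N\,V$. At an AND gate, apply the same argument to $1/C$ and $1/V$.
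\end{proof}

For $a\in\B^m$ and a $\rho$-random set $I\subseteq E$, define
\[
q_k(a,Z)=\Pr_I\bigl[v_k^{I\cap E(a)}(Z)=1\bigr],\qquad c_k(a,Z)=\bigl(q_k(a,Z)+\varepsilon\bigr)^\gamma,
\]
and
\[
F_a(Z)=\frac{\sqrt N\cdot C(c(a,Z))}{1+\sqrt N\cdot C(c(a,Z))}\in[0,1].
\]

\subsection{Changing one block}

\begin{lemma}\label{lem:block}
There is $\ell=O(\sqrt\kappa\log^2(\kappa m)+\log n)$ with the following property. Fix $a$, an index $e\in E(a)$, and all the blocks other than $Z_e$. Then $F_a(Z)$, as a function of $x=Z_e$, is within $\delta/2$ of a $[0,1]$-valued function of level at most $\ell$. If $\Psi$ has at most $R$ layers, one may take $\ell=O(R\log(\kappa mnR))$.
\end{lemma}

\begin{proof}
Let $J$ be a $\rho$-random subset of $E(a)\setminus\{e\}$. The value $v_k^{J\cup\{e\}}(Z)$ does not depend on $x$. Let $\bar q_k$ be the probability that it is $1$. Then
\[
q_k(a,Z)=\rho\,\bar q_k+(1-\rho)\,\Ex_J\bigl[v_k^J(Z)\bigr],
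\]
and only sets $J$ with $v_k^{J\cup\{e\}}(Z)=1$ contribute to the expectation. It follows that
\[
u_k(x)=\frac{q_k(a,Z)+\varepsilon}{\bar q_k+\varepsilon}
\]
is a convex combination of members of $\cH$ and the constant $1$, in which the constant has coefficient at least $\rho$. In particular, $u_k$ takes values in $[\rho,1]$.

Put $\bar c_k=(\bar q_k+\varepsilon)^\gamma$. By Fact~\ref{fact:normalize}, there is a mean tree $G$, independent of $x$, such that
\[
C(c(a,Z))=C(\bar c)\cdot G\bigl(u_1(x)^\gamma,\dots,u_N(x)^\gamma\bigr).
\]
Use Lemma~\ref{lem:sampling} to approximate $u_k$ within $\rho\delta/m$, clip the result to $[\rho,1]$, and raise it to the power $\gamma$. This gives a function $h_k:\B^n\to[1/\kappa,1]$ of level $O(\log(mn))$. Since $\gamma\le m$, it is within a factor $e^\delta$ of $u_k^\gamma$.

Now apply Lemma~\ref{lem:mean} to $G$ and the functions $h_k$, recalling that $\log N\le2m$. It shows that $C(c(a,Z))$ is within a factor $e^{2\delta}$ of a function of level at most $\ell$. Finally, $F_a$ is an increasing function of $\ln C$ with slope at most $\frac14$. Applying this function to the approximation gives error at most $\delta/2$.
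\end{proof}

Let $K=\ell+c_0\log(n/\delta)$, and assume from now on that alternative (a) fails. Let $\mu_0,\mu_1$ be the distributions given by Lemma~\ref{lem:core}. Let $\nu$ be the distribution of $Z$ in which the blocks are independent and $Z_{(i,\sigma)}\sim\mu_{1-\sigma}$.

\begin{lemma}\label{lem:alice}
Let $f(a)=1$. With probability at least $\frac16$ over $Z\sim\nu$, the top $\Psi$ accepts the string $([q_k(a,Z)\ge\varepsilon])_{k\in[N]}$.
\end{lemma}

\begin{proof}
Let $\nu_a$ be defined like $\nu$, except that $Z_{(i,a_i)}\sim\mu_{a_i}$ for every $i$. For $Z$ in the support of $\nu_a$, Lemma~\ref{lem:players} gives $\Phi(Z)=1$. Each true piece has $q_k=1$, and hence $c_k\ge1$. So $V(c(a,Z))\ge1$, and Lemma~\ref{lem:gap} gives $F_a(Z)\ge\frac12$.

Pass from $\nu_a$ to $\nu$ by switching the distributions of the $m$ blocks in $E(a)$ one at a time. Conditioned on the other blocks, Lemmas~\ref{lem:block} and~\ref{lem:core} show that each switch changes the expectation of $F_a$ by at most $2\delta$. Therefore $\Ex_\nu[F_a]\ge\frac12-2m\delta=\frac38$. Since $F_a\le1$, we get $\Pr_\nu[F_a\ge\frac14]\ge\frac16$.

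When $F_a\ge\frac14$, we have $\sqrt N\,C\ge\frac13$. Lemma~\ref{lem:gap} then gives $V\ge1/(3N)=(2\varepsilon)^\gamma$. To finish, note that $c_k\ge(2\varepsilon)^\gamma$ is equivalent to $q_k\ge\varepsilon$.
\end{proof}

\subsection{The formula for $f$}

Draw $Z\sim\nu$ and, independently, $T=\lceil\ln(2N)/\varepsilon\rceil$ independent $\rho$-random sets $I_1,\dots,I_T\subseteq E$. Define functions of $a\in\B^m$ by
\[
\phi_k(a)=\bigvee_{s=1}^Tv_k^{I_s\cap E(a)}(Z),\qquad\phi=\Psi(\phi_1,\dots,\phi_N).
\]
This random function has three properties.

\begin{itemize}
\item \emph{It rejects every $b\in f^{-1}(0)$.} We have $\phi_k(b)\le v_k^{E(b)}(Z)$ for all $k$, so $\phi(b)\le\Phi^{E(b)}(Z)$. The latter is $0$ by Lemma~\ref{lem:players}, because $Z_{(i,1-b_i)}$ is drawn from $\mu_{b_i}$.

\item \emph{It accepts each $a\in f^{-1}(1)$ with probability at least $\frac1{12}$.} Fix $Z$ for which the event of Lemma~\ref{lem:alice} holds. If $q_k(a,Z)\ge\varepsilon$, then $\phi_k(a)=0$ with probability at most $(1-\varepsilon)^T\le1/(2N)$. So with probability at least $\frac12$, all these $\phi_k(a)$ equal $1$, and then $\phi(a)=1$.

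\item \emph{Each $\phi_k$ is a DNF with at most $\sum_s2^{|I_s|}$ terms.} Indeed, $\phi_k(a)=1$ if and only if $J\subseteq E(a)$ for some $J$ that lies in one of the $I_s$ and satisfies $v_k^J(Z)=1$. The condition $J\subseteq E(a)$ is a conjunction of at most $2m$ literals. Moreover, $\Ex\bigl[\sum_s2^{|I_s|}\bigr]=T(1+\rho)^{2m}$.
\end{itemize}

Take $24m$ independent copies of $\phi$. Their OR differs from $f$ with probability at most $2^m(11/12)^{24m}\le2^me^{-2m}<\frac12$. By Markov's inequality, with probability at least $\frac12$ every DNF in every copy has at most $48mTe^{2\rho m}$ terms. Fix an outcome in which the OR equals $f$ and this bound holds. Since $T=O(m)\cdot(3N)^{1/\gamma}$, each of the DNFs has a formula of depth at most
\[
\tfrac1\gamma\log(3N)+3\rho m+O(\log m).
\]
This is alternative (b), and Theorem~\ref{thm:structure} is proved.\qed

\section{A barrier to reducing the loss}\label{sec:barrier}

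If the first item of Lemma~\ref{lem:mean} depended only polylogarithmically on $\kappa$, our proof would give a loss of $m^{1-\Omega(1)}+O(\log n)$ for all protocols. The following example shows that the factor $\sqrt\kappa$ there is optimal up to logarithms.

\begin{proposition}
Let $\cH$ consist of the $n$ variables, and let $\kappa=(90n)^2$. There is a mean tree $G$ with $O(2^n)$ leaves, and there are functions $h_k:\B^n\to[1/\kappa,1]$ of level $0$, such that every function within a factor $e^{1/10}$ of $G(h(x))$ has level $\Omega(\sqrt\kappa)$.
\end{proposition}

\begin{proof}
Take $g$ with $\D(g)=\Omega(n)$, and let $s=90n$. For $j\in[n]$ and $b\in\B$, let $y_{j,b}(x)$ be $s$ if $x_j=b$, and $1/s$ otherwise. We define a network with unit weights along the complete decision tree. For $z\in\B^n$, let $C_z$ be a leaf with the constant value $1+g(z)$. For a string $z$ of length $j-1<n$, let
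\[
C_z=\sum_{b\in\B}\bigl(1/y_{j,b}+1/C_{zb}\bigr)^{-1}.
\]

Suppose that $z$ is a prefix of $x$ and that $C'=C_{zx_j}$ is at most $3$. The term $b=x_j$ lies in $[C'-9/s,\,C']$, and the other term lies in $[0,1/s]$. By induction, the value at the root is within $9n/s=\frac1{10}$ of $1+g(x)$. Hence a threshold of any approximation within a factor $e^{1/10}$ computes $g$, and the approximation has level at least $\D(g)$. To obtain a mean tree, apply Fact~\ref{fact:normalize}, taking $\bar c_k$ to be the largest value of the $k$-th leaf.
\end{proof}

Since $\rho\le\frac12$, we always have $\gamma\le\log\kappa$. So when $\Delta_f=\Theta(m)$, no choice of parameters brings the loss $\Delta_f/(1+\gamma)+K$ in~\eqref{eq:master} below the order of $m/\log m$ for general protocols. Going further seems to require an argument that accounts for many rows together.

\end{document}
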